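# Symbolic powers of ACM points in $\mathbb P^1\times\mathbb P^1$ by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be the ideal of a finite reduced arithmetically Cohen–Macaulay subscheme of $\mathbb P^1\times\mathbb P^1$. Guardo, Harbourne and Van Tuyl proved that $I^{(m)}=I^m$ for all $m$ if and only if $I^{(3)}=I^3$. The known proofs rest on the homological theory of powers of perfect ideals of codimension two. We give a short, self-contained proof by linear algebra and factorization of binary forms. It works in every characteristic and gives an explicit element of $I^{(m)}\setminus I^m$ whenever one exists.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. Put
$$A=k[x_0,x_1],\qquad B=k[y_0,y_1],\qquad R=A\otimes_kB .$$
Let $X\subset\mathbb P^1\times\mathbb P^1$ be a nonempty finite set with bihomogeneous ideal $I\subset R$. The set $X$ is *arithmetically Cohen–Macaulay* (ACM) if $R/I$ is Cohen–Macaulay.

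**Theorem A** ([GHV, Theorem 1.1]). *If $X$ is ACM, then $I^{(m)}=I^m$ for all $m\ge1$ if and only if $I^{(3)}=I^3$.*

### Previous proofs

The proof in [GHV] invokes a theorem of Morey [Mo, Theorem 3.2] on perfect ideals of codimension two to reduce to $m=2,3$. It then deduces $I^{(2)}=I^2$ from an earlier description of the generators of ideals of double points.

The simplest proof I know of in the literature is due to Cooper, Fatabbi, Guardo, Lorenzini, Migliore, Nagel, Seceleanu, Szpond and Van Tuyl [C+, §4]. They observe that the union of lines in $\mathbb P^3$ defined by $I$ is a local complete intersection, and apply a general theorem [C+, Theorem 2.3]. That theorem is derived from Morey's results, Huneke's results on linkage and Koszul homology, and Ulrich's depth estimates. They also obtain free resolutions of powers of $I$, using an acyclicity lemma and a theorem of Tchernev identifying symmetric and ordinary powers.

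Their work proves a conjecture of [GHV]: $I^{(3)}=I^3$ exactly when the rows of $X$ have at most two different sizes. Here the rows are the nonempty fibres of the first projection $X\to\mathbb P^1$. For two row sizes, Favacchio and Guardo [FG] computed generators and resolutions for certain fat point schemes supported on $X$, and proved that their symbolic and ordinary powers agree.

### What is new

The contribution of this paper is an elementary proof of Theorem A and of the classification, in the following form.

**Theorem B.** *Let $X$ be ACM, and let $n$ be the number of different sizes of its rows.*

1. *If $n\le2$, then $I^{(m)}=I^m$ for all $m\ge1$.*
2. *If $n\ge3$, then $I^{(m)}\ne I^m$ for all $m\ge3$.*

Theorem A follows at once. If $I^{(3)}=I^3$, then $n\le2$ by part 2, and part 1 applies. The converse is trivial.

Part 1 holds because any two flags in a vector space have a common adapted basis. For part 2 we write down a form in $I^{(m)}$ and show that it survives in a tensor product $A/J\otimes B/K$ in which $I^m$ vanishes.

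The proof uses no resolutions, Rees algebras, linkage or depth estimates. It also does not need the equality $I^{(2)}=I^2$, the unmixedness of powers of general complete intersections, or any earlier result on points in $\mathbb P^1\times\mathbb P^1$. The ACM hypothesis is used once, through the basic fact that a homogeneous system of parameters in a graded Cohen–Macaulay ring is a regular sequence.

Sections 2–4 contain the whole proof. Section 5 is a supplement that proves $I^{(2)}=I^2$ by the same means.

## 2. Grids and staircases

Choose coordinates so that $x_0y_0$ vanishes at no point of $X$. We identify each point of $X$ with its ideal $(H,V)$, where $H=x_1-\xi x_0$ and $V=y_1-\eta y_0$ for some $\xi,\eta\in k$. We call $H$ its *row* and $V$ its *column*. Powers of an ideal generated by linear forms are primary, so
$$I^m\subseteq I^{(m)}=\bigcap_{(H,V)\in X}(H,V)^m .$$

For ideals $J\subseteq A$ and $K\subseteq B$ we have $R/(JR+KR)=A/J\otimes_k B/K$. In particular, for $f,u\in A$ and $g,w\in B$,
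$$fg\in(u,w)\iff u\mid f\ \text{ or }\ w\mid g. \tag{1}$$

For squarefree forms $a\in A$ and $b\in B$, the *grid* $[a,b]$ is the set of points $(H,V)$ with $H\mid a$ and $V\mid b$. For $i,j\geq 1$, the maps
$$A/(a^i)\to\bigoplus_{H\mid a}A/(H^i),\qquad B/(b^j)\to\bigoplus_{V\mid b}B/(V^j)$$
are injective. Hence so is their tensor product over $k$, which means that
$$(a^i,b^j)=\bigcap_{(H,V)\in[a,b]}(H^i,V^j). \tag{2}$$
Since $(H,V)^m\subseteq(H^i,V^{m+1-i})$, we obtain
$$[a,b]\subseteq X\ \Longrightarrow\ I^{(m)}\subseteq(a^i,b^{m+1-i})\quad\text{for }1\le i\le m. \tag{3}$$

The following description of ACM sets is known; see [GMR], [VT] and [GV]. We include a direct proof.

**Lemma 1.** *Let $X$ be ACM, with $n$ different row sizes. There are nonconstant, squarefree, pairwise coprime forms $a_1,\dots,a_n\in A$ and $b_1,\dots,b_n\in B$ such that*
$$X=\bigcup_{s\le t}[a_s,b_t],\qquad I=(M_0,\dots,M_n),\quad\text{where } M_s=a_1\cdots a_s\,b_{s+1}\cdots b_n .$$

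*Proof.* For each row $H$, let $r_H$ be the product of the columns $V$ with $(H,V)\in X$. We first show that these forms are totally ordered by divisibility.

Fix a row $L$ and put $e=\deg r_L$. Call a row *long* if it has more than $e$ points, and let $p$ be the product of the long rows. Let $h$ be the number of rows, and let $\widehat H$ be the product of all rows other than $H$.

If $H$ is long, then $\widehat Hp\in I$. If not, we use $\widehat Hr_H\in I$ and $r_H\equiv y_1^{\deg r_H}\pmod{y_0}$. In both cases $\widehat Hp\,y_1^e\in I+(y_0)$. By Lagrange interpolation the forms $\widehat H$ span $A_{h-1}$, so
$$x_0^{h-1}p\,y_1^e\in I+(y_0).$$
By our choice of coordinates, $y_0,x_0$ is a system of parameters of $R/I$, and hence a regular sequence. Therefore $p\,y_1^e\in I+(y_0)$, and $I$ contains a nonzero form $G$ of bidegree $(\deg p,e)$.

On a long row, $G$ restricts to a binary form of degree $e$ with more than $e$ zeros. Thus $p\mid G$, say $G=pr$ with $0\ne r\in B_e$. It follows that $r_H\mid r$ for every row $H$ that is not long. Taking $H=L$ shows that $r$ is a scalar multiple of $r_L$. So $\deg r_H\le\deg r_L$ implies $r_H\mid r_L$, as required.

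List the distinct forms $r_H$ as $q_1,\dots,q_n$, in order of decreasing degree, and put $q_{n+1}=1$. Let $b_s=q_s/q_{s+1}$, and let $a_s$ be the product of the rows $H$ with $r_H=q_s$. Then $X$ has the stated form, and every $M_s$ vanishes on $X$.

Finally, suppose $a_1\cdots a_{s-1}G\in I$ for some $G\in R$. Then $G$ vanishes on $[a_s,q_s]$, so $G\in(a_s,q_s)$ by (2). Hence $a_1\cdots a_{s-1}G$ is congruent modulo $M_{s-1}$ to an element of $I$ divisible by $a_1\cdots a_s$. Applying this for $s=1,\dots,n$ reduces any element of $I$ to a multiple of $M_n$. ∎

## 3. At most two row sizes

Call a basis *adapted* to a subspace if some subset of the basis spans that subspace. A basis adapted to several subspaces is adapted to their intersection. The next lemma is classical; it is the linear algebra behind the Bruhat decomposition.

**Lemma 2.** *Given two chains of subspaces of a finite-dimensional vector space, there is a basis adapted to every member of both.*

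*Proof.* Choose ordered bases $(e_i)$ and $(f_j)$ such that the members of the first and second chain, respectively, are spanned by initial segments. The *leading index* of a nonzero vector is the largest $i$ for which $e_i$ occurs in it. Subtract from each $f_j$ in turn a combination of its predecessors, so that the leading indices become distinct. This preserves the spans of the initial segments of $(f_j)$. Moreover, the $i$ vectors $f_j$ with leading index at most $i$ now span $\langle e_1,\dots,e_i\rangle$. ∎

*Proof of Theorem B, part 1.* If $n=1$, put $a_2=b_2=1$. In either case $I=(b_1b_2,\ a_1b_2,\ a_1a_2)$.

Apply Lemma 2 in each degree of $A$. This gives a basis $\mathcal A$ of $A$ adapted to all the ideals $a_1^iA$ and $a_2^iA$ with $1\le i\le m$. Choose a basis $\mathcal B$ of $B$ in the same way for $b_1,b_2$. The products $fg$ with $f\in\mathcal A$ and $g\in\mathcal B$ form a basis of $R$ adapted to each ideal $(a_s^i,b_t^{m+1-i})$, and hence to
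$$N=\bigcap_{1\le s\le t\le2}\ \bigcap_{i=1}^m\,(a_s^i,b_t^{m+1-i}).$$
By (3), $I^{(m)}\subseteq N$. It therefore suffices to show that every basis element $fg\in N$ lies in $I^m$.

Let $\alpha_s$ be the largest integer in $\{0,\dots,m\}$ with $a_s^{\alpha_s}\mid f$. Then
$$b_t^{m-\alpha_s}\mid g\qquad\text{for }s\le t .$$
This is trivial if $\alpha_s=m$. Otherwise it follows from (1), since $fg\in(a_s^{\alpha_s+1},b_t^{m-\alpha_s})$.

Put $\alpha=\alpha_1$ and $\gamma=\min(\alpha_1,\alpha_2)$. By coprimality, $fg$ is divisible by
$$a_1^{\alpha}a_2^{\gamma}\,b_1^{m-\alpha}b_2^{m-\gamma}=(a_1a_2)^{\gamma}\,(a_1b_2)^{\alpha-\gamma}\,(b_1b_2)^{m-\alpha}\in I^m. \qquad ∎$$

The last step is the familiar computation for the edge ideal of a path on four vertices, a special case of the theorem on bipartite graphs in [SVV].

## 4. At least three row sizes

*Proof of Theorem B, part 2.* Let $n\ge3$ and $m\ge3$. Put
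$$(u_1,u_2,u_3)=(a_1^3,\ a_2^2,\ a_3),\qquad (w_1,w_2,w_3)=\bigl(b_1^{m-2},\ b_2^{m-1},\ (b_3\cdots b_n)^m\bigr).$$
For $s=1,2,3$ choose a point $(H_s,V_s)\in[a_s,b_s]$. Since $A_1\otimes B_1$ has dimension four, it contains a form $D\ne0$ vanishing at these three points. Define
$$u=\frac{u_1u_2u_3}{H_1H_2H_3},\qquad w=\frac{w_1w_2w_3}{V_1V_2V_3},\qquad F=uwD .$$
Define also the ideals
$$J=(u_1u_2,\,u_1u_3,\,u_2u_3)\subset A,\qquad K=(w_1w_2,\,w_1w_3,\,w_2w_3)\subset B .$$
The following three steps show that $F\in I^{(m)}\setminus I^m$.

**Step 1: $F\in I^{(m)}$.** Let $(H,V)\in[a_s,b_t]$ with $s\le t$. If $t>3$, then $V^m\mid w$. If $t\le3$, then $H^{3-s}V^{m-4+t}$ divides $uw$, which gives vanishing to order at least $m-1+t-s$. This suffices when $s<t$. When $s=t$, one more order of vanishing comes from $u$ if $H\ne H_s$, from $w$ if $V\ne V_s$, and from $D$ otherwise.

**Step 2: $I^m\subseteq JR+KR$.** By Lemma 1, $I^m$ is spanned over $k$ by products $fg\in I^m$ with $f\in A$ and $g\in B$. By (3), such a product lies in $(u_s,w_s)$ for $s=1,2,3$. So by (1), for each $s$ we have $u_s\mid f$ or $w_s\mid g$. One of these two alternatives holds for at least two values of $s$. By coprimality, $f\in J$ or $g\in K$.

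**Step 3: $F\notin JR+KR$.** We claim that multiplication by $u$ is an injective map $A_1\to A/J$. Suppose that $\ell\in A_1$ and
$$u\ell=c_1u_2u_3+c_2u_1u_3+c_3u_1u_2,\qquad c_s\in A .$$
The form $u_1/H_1$ divides the left side and the last two terms, and it is coprime to $u_2u_3$. So it divides $c_1$. Likewise $u_s/H_s$ divides $c_s$ for $s=2,3$. Dividing the equation by $u$ gives
$$\ell\in(H_2H_3,\ H_1H_3,\ H_1H_2).$$
Since $\ell$ is linear, $\ell=0$. This proves the claim.

In the same way, multiplication by $w$ is an injective map $B_1\to B/K$. The tensor product of these two maps,
$$A_1\otimes B_1\longrightarrow A/J\otimes B/K=R/(JR+KR),$$
is therefore injective. It sends $D\neq0$ to the class of $F$. ∎

This completes the proofs of Theorems A and B.

The use of a $(1,1)$-form through three points comes from [GHV, Example 3.1 and Theorem 4.6]. There, non-membership in $I^3$ is proved for special families by comparing degrees. Steps 2 and 3 replace that comparison with an argument valid for every $X$ with $n\ge3$.

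## 5. Supplement: the square

The application in [GHV] to a question of Huneke also needs their Theorem 2.6, which we now reprove.

**Proposition 3.** *If $X$ is ACM, then $I^{(2)}=I^2$.*

*Proof.* By Lemma 1 the rows of $X$, viewed as sets of columns, are nested. We prove the equality for all sets with nested rows, by induction on the number of rows. The empty set, with ideal $R$, is the base case.

Let $H$ be a largest row and $q$ the product of all columns, so that $[H,q]\subseteq X$. Let $X'=X\setminus[H,q]$, with ideal $I'$. Then $q\in I\subseteq I'$ and $HI'\subseteq I$.

Let $G\in I^{(2)}$ be bihomogeneous. By (3), $G=q^2G_0+HG_1$ with $G_1$ bihomogeneous. We may assume $G_1\neq0$; let $d$ be its degree in $x_0,x_1$. Since $HG_1\in I^{(2)}$, we have $G_1\in I'^{(2)}$. Also $G_1$ vanishes on $[H,q]$, so $G_1\in(H,q)$ by (2).

Let $b$ be the product of the columns that contain more than $d$ points of $X'$. For such a column $V$, counting zeros gives $V\mid G_1$. The quotient $G_1/V$ still vanishes at those points, so $V^2\mid G_1$. Thus in $R/(H)\cong k[x_0,y_0,y_1]$ the image of $G_1$ is divisible by $x_0^d$, by $q$ and by $b^2$. As $q$ is squarefree and $b\mid q$, this image is divisible by $x_0^d\,bq$.

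Let $a$ be the product of $d$ largest rows of $X'$. If $X'$ has fewer than $d$ rows, take all of them and multiply by a power of $x_0$ to reach degree $d$. Since the rows are nested, a column with at most $d$ points of $X'$ has all of them in the chosen rows. Hence $ab\in I'$. Modulo $H$, the form $a$ is a nonzero scalar multiple of $x_0^d$, so we can write
$$G_1=abq\,G_2+HG_3 .$$
Since $abq\in I'^2$, we get $HG_3\in I'^{(2)}$. As $H$ vanishes at no point of $X'$, induction gives $G_3\in I'^{(2)}=I'^2$. Therefore
$$G=q^2G_0+(Hab)\,q\,G_2+H^2G_3\in I^2. \qquad ∎$$

Together with Theorem B, this shows that for every ACM set $X$ and every $m\ge1$,
$$I^{(m)}=I^m\iff\min(m,n)\le2 .$$
In particular, when $n\ge3$ the ideal $I$ has big height two and satisfies $I^{(2)}=I^2$ but $I^{(3)}\ne I^3$. This recovers the negative answer in [GHV] to Huneke's question of whether equality at the big height forces equality for all exponents.

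## References

**[C+]** S. Cooper, G. Fatabbi, E. Guardo, A. Lorenzini, J. Migliore, U. Nagel, A. Seceleanu, J. Szpond and A. Van Tuyl, *Symbolic powers of codimension two Cohen–Macaulay ideals*, Comm. Algebra 48 (2020); arXiv:1606.00935.

**[FG]** G. Favacchio and E. Guardo, *The minimal free resolution of fat almost complete intersections in $\mathbb P^1\times\mathbb P^1$*, Canad. J. Math. 69 (2017), 1274–1291; arXiv:1605.04769.

**[GHV]** E. Guardo, B. Harbourne and A. Van Tuyl, *Fat lines in $\mathbb P^3$: powers versus symbolic powers*, J. Algebra 390 (2013), 221–230; arXiv:1208.5221.

**[GMR]** S. Giuffrida, R. Maggioni and A. Ragusa, *On the postulation of 0-dimensional subschemes on a smooth quadric*, Pacific J. Math. 155 (1992), 251–282.

**[GV]** E. Guardo and A. Van Tuyl, *ACM sets of points in multiprojective space*, Collect. Math. 59 (2008), 191–213.

**[Mo]** S. Morey, *Stability of associated primes and equality of ordinary and symbolic powers of ideals*, Comm. Algebra 27 (1999), 3221–3231.

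**[SVV]** A. Simis, W. V. Vasconcelos and R. H. Villarreal, *On the ideal theory of graphs*, J. Algebra 167 (1994), 389–416.

**[VT]** A. Van Tuyl, *The Hilbert functions of ACM sets of points in $\mathbb P^{n_1}\times\cdots\times\mathbb P^{n_k}$*, J. Algebra 264 (2003), 420–441.

Numbered statements in [C+] and [GHV] refer to the arXiv versions.
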